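\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\MIF}{\mathrm{MIF}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Passes versus Space for Deterministic Hypergraph Two-coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $s^D_r(v,q,n)$ be the space that a deterministic $r$-pass streaming algorithm needs in order to two-color an $n$-uniform hypergraph with $v$ vertices and $q$ hyperedges. Radhakrishnan, Shannigrahi and Venkat proved a lower bound of $\Omega(q/n)$ for one pass, and conjectured that a constant number of passes is not much better. We determine the effect of additional passes.
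\begin{itemize}
\item For every $r\ge1$ and $q\le 2.3^n$, we show that $s^D_r(n^2,q,n)=\Omega\big((q/n)^{1/r}(\frac1r\log q)^{1-1/r}\big)$.
\item For fixed $r$ and $q=2^{cn}$ with $0<c<1$, we match this bound to within a factor $O((\log n)^{1/r})$. On $4n$ vertices our bounds agree up to a constant factor: the space is $\Theta(q^{1/r}n^{1-2/r})$.
\item On $n^2$ vertices, the exponent $1/r$ remains correct for $q=o(\sqrt{n/\ln n}\,2^n)$. For $q=\Theta(2^n)$, the number of passes needed with polynomial space is $\Theta(n/\log n)$. For $q=\omega(n2^n\log^2 n)$, polynomially many passes and polynomial space are not enough, even with randomness.
\end{itemize}
Thus the space stays exponential for every constant number of passes, but a second pass already reduces it to about its square root.
\end{abstract}

\section{Introduction}

A two-coloring of the vertices of a hypergraph is \emph{valid} if every hyperedge receives both colors, and a hypergraph that has such a coloring is said to have \emph{Property B}. If the hypergraph is $n$-uniform and has at most $2^{n-2}$ hyperedges, then at least half of all colorings are valid. We ask how hard it is to find one deterministically when the hyperedges form a stream that is too long to store.

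Radhakrishnan, Shannigrahi and Venkat~\cite{RSV} introduced this problem. They showed that a deterministic one-pass algorithm needs $\Omega(q/n)$ bits to color $q$ hyperedges on $n^2$ vertices, whereas a randomized one handles $\frac1{10}\sqrt{n/\ln n}\,2^n$ hyperedges in polynomial space. They left two questions about multiple passes. They conjectured that a constant number of passes gives no substantial saving. They also observed that conditional expectations give a small-space algorithm that makes one pass per vertex, and asked whether this can be improved. An obstacle to lower bounds, which they identified, is that two players who share the hyperedges can find a coloring in two rounds with $\poly(n)$ communication.

We answer both questions by showing that $r$ passes require, and can make do with, about $q^{1/r}$ bits. The deterministic lower bound works directly with the memory states of the algorithm and removes its passes one at a time.

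\subsection{Prior Work on Property B and Streaming}

Let $q^\star(n)$ be the least number of hyperedges in an $n$-uniform hypergraph without Property B. Erd\H{o}s~\cite{E63,E64} proved $2^{n-1}\le q^\star(n)=O(n^22^n)$. Radhakrishnan and Srinivasan~\cite{RS} raised the lower bound to $\Omega(\sqrt{n/\ln n}\,2^n)$, and Cherkashin and Kozik~\cite{CK} derived the same bound from the greedy algorithm of Pluh\'ar~\cite{P}. Erd\H{o}s and Lov\'asz~\cite{EL} suggested that $n2^n$ is the true order.

To our knowledge, the bound of~\cite{RSV} is the best known for deterministic streaming algorithms in this setting, and no multi-pass lower bound was known. For colorings with many colors, deterministic one-pass lower bounds were given by Assadi, Chen and Sun~\cite{ACS} for graphs, and by Czumaj, Peng, Shi and Sohler~\cite{CPSS} for hypergraphs of fixed uniformity.

Our proofs go through \emph{missing item finding}, $\MIF(N,M)$: given a stream of at most $M<N$ items from $[N]$, possibly with repetitions, output an item that does not occur. For one pass, Stoeckl~\cite{S} placed its deterministic space complexity between $\Omega(\sqrt M+M/(1+\log(N/M)))$ and $O(\sqrt{M\log M}+M\log M/\log N)$. Tarui~\cite{T} proved multi-pass lower bounds for $N=M+1$, and asked whether logarithmic space and a constant number of passes suffice for $N=2M$. We need a lower bound for $N$ much larger than $M$, and obtain a negative answer to that question along the way.

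\section{Our results}

\subsection{Deterministic streaming algorithms}

The main result is a lower bound for every number of passes.

\begin{theorem}\label{thm:lower}
For all $r\ge1$, $v\ge4n$ and $2\le q\le2.3^n$,
\[
s^D_r(v,q,n)+n^2=\Omega\left(\Big(\frac qn\Big)^{1/r}\Big(\frac{\log q}{r}\Big)^{1-1/r}\right),
\]
where the implied constant is absolute.
\end{theorem}

As in~\cite{RSV}, the workspace must hold the output coloring, so the term $n^2$ can be dropped when $v\ge n^2$. The case $r=1$ then gives Theorem~2.1 of~\cite{RSV}, since $q^\star(n)<2.3^n$. Our hard inputs are two-colorable and contain no repeated hyperedges.

We give two upper bounds. For even $v$, put $q_0(v)=\binom vn/\binom{v/2}{n}\ge2^n$. A random balanced coloring makes a given hyperedge monochromatic with probability $2/q_0(v)$.

\begin{theorem}\label{thm:sharp}
Fix $0<\eps<1$. Let $v\ge4n$ be even and $2\le q\le2^{-\eps n}q_0(v)$. For all $r\ge1$,
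\[
s^D_r(v,q,n)=O_\eps\left(\Big(\frac qn\log\frac vn\Big)^{1/r}(\log q)^{1-1/r}+v\log\frac vn\right).
\]
\end{theorem}

The second upper bound is less precise, but it also applies when a random coloring is unlikely to be valid.

\begin{theorem}\label{thm:dense}
Let $\kappa=\max\{2,q/2^n\}$. For all $r\ge1$ and $v\ge n$,
\[
s^D_r(v,q,n)\le q^{1/r}\,2^{O(\kappa^2\log\kappa)}\,\poly(v).
\]
\end{theorem}

Since $q_0(4n)\ge(64/27)^n/(4n+1)\ge2.35^n$ for large $n$, these theorems give the following.

\begin{cor}\label{cor:main}
Fix $\eps>0$, and in (a)--(c) also fix $r\ge1$.
\begin{enumerate}
\item[(a)] If $n^{2r+2}\le q\le2.3^n$, then $s^D_r(4n,q,n)=\Theta\big((q/n)^{1/r}(\log q)^{1-1/r}\big)$.
\item[(b)] If $2^{\eps n}\le q\le2^{(1-\eps)n}$, then $s^D_r(n^2,q,n)$ is $\Omega(q^{1/r}n^{1-2/r})$ and $O(q^{1/r}n^{1-2/r}(\log n)^{1/r})$.
\item[(c)] If $2^{\eps n}\le q=o(\sqrt{n/\ln n}\,2^n)$, then $s^D_r(n^2,q,n)=q^{1/r+o(1)}$.
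\item[(d)] If $2^{\eps n}\le q=O(2^n)$ and $v=n^2$, then $\Theta(n/\log n)$ passes are necessary and sufficient for a deterministic algorithm with $\poly(n)$ space.
\end{enumerate}
\end{cor}

So the conjecture of~\cite{RSV} is true in the sense that a constant number of passes requires exponential space. It is false if read as saying that the space remains nearly linear in $q$.

\subsection{Randomized streaming algorithms}

One would like the upper bound $q^{1/r}\poly(n)$ to hold with no restriction on $q$. It does not, even for randomized algorithms.

\begin{theorem}\label{thm:random}
There is a constant $C$ such that, for every integer $1\le a\le n$ and every $q\ge Can2^n\log n$, we have $r\cdot s^R_r(n^2,q,n)=\Omega(2^a)$ for all $r\ge1$.
\end{theorem}

In particular, if $s^D_r(n^2,q,n)\le q^{1/r}\poly(n)$ held for all $r$ and all $q<q^\star(n)$, then taking $r=n$ would give $q^\star(n)=O(n2^n\log^2n)$. This would improve the upper bound of Erd\H{o}s by a factor of almost $n$.

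\paragraph{Organisation of the rest of the paper:}
Section~\ref{sec:notation} fixes the model. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:upper} gives the algorithms for Theorems~\ref{thm:sharp} and~\ref{thm:dense}, and Section~\ref{sec:random} proves Theorem~\ref{thm:random}. The conclusion lists the gaps that remain.

\section{Notation}\label{sec:notation}

We write $[k]=\{1,\dots,k\}$, $x^+=\max\{x,0\}$ and $\log=\log_2$. Throughout, $n$ is sufficiently large. The input is a two-colorable $n$-uniform hypergraph on $[v]$ with at most $q$ hyperedges. Each hyperedge is listed once, in an arbitrary order that is the same in every pass. The algorithm knows $v$, $q$, $n$ and $r$.

We let $s^D_r(v,q,n)$ be the least number of bits with which a deterministic $r$-pass algorithm always finds a valid coloring. We define $s^R_r(v,q,n)$ in the same way for randomized algorithms that succeed with probability at least $3/4$. The coloring is left in the workspace, so both quantities are at least $v$.

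In the lower bounds, an $s$-bit algorithm is any machine with at most $2^s$ states whose output is determined by its final state. Its transitions may depend arbitrarily on the pass and on the position in the stream. The algorithms in our upper bounds are uniform, and all their memory is counted. We place no bound on their running time.

For an $N$-element subset of the field $\mathbb F_{2^m}$, the values of a random polynomial of degree less than $t$ at these points are $t$-wise independent uniform $m$-bit strings. Such a family is described by $tm$ bits.

\section{Deterministic streaming algorithms}\label{sec:lower}

We first prove a lower bound for missing item finding.

\begin{theorem}\label{thm:mif}
Let $N>M\ge2$ and $\ell=\lceil\log(N+1)\rceil$. If a deterministic $r$-pass algorithm solves $\MIF(N,M)$ with $s$ bits, then
\[
s+\ell^2=\Omega\left(\Big(\frac M\ell\Big)^{1/r}\Big(\frac{\log M}{r}\Big)^{1-1/r}\right).
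\]
\end{theorem}

The idea is to pad an arbitrary stream with extra items so that the first pass ends in a state that does not depend on the stream. An item missing from the padded stream is missing from the original, so the other $r-1$ passes solve the problem on their own. The work lies in showing that the padding lengthens the stream by a factor of only about $s/\log s$. Eliminating passes one by one is a known strategy for other problems; see Munro and Paterson~\cite{MP} and Guha and McGregor~\cite{GM}.

Let $S_0$ be a sufficiently large absolute constant, and set
\[
S=\max\{s,\ell^2,S_0\},\qquad K=2S,\qquad b=\lfloor S^{1/5}\rfloor,\qquad B=b^2\ell\le S^{9/10}.
\]

\begin{definition}[Programs]
A \emph{letter} is a subset of $[N]$ of size at most $B$. A \emph{word} is a sequence of letters, and it \emph{covers} every subset of their union. An $r$-pass \emph{program} of length $m$ is a deterministic $r$-pass algorithm with at most $2^S$ states that reads words of $m$ letters, one letter per step. It is \emph{correct} if its output is always an item of $[N]$ that lies in no letter of its input.
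\end{definition}

\subsection{Hiding sets from one pass}

Consider the first pass of a program. A \emph{node} is a position together with a state. We extend the pass beyond its last position by transitions that leave the state unchanged, so that words of any length can be read from any node.

\begin{definition}[Admitted sets]
Fix a starting node $\sigma$. A node $\tau$ is at \emph{distance} $j(\tau)=j$ if some word of $j$ letters leads from $\sigma$ to $\tau$. It \emph{admits} a set $Y$ if some word leading from $\sigma$ to $\tau$ covers $Y$.
\end{definition}

There are at most $2^S$ nodes at each distance. If a node admits $Y$, then so does each of its successors. A node may admit different sets through different words, and this is the source of the saving in the next lemma: listing all of $Y_1,\dots,Y_K$ in one word would take about $bS/B$ letters.

\begin{lemma}\label{lem:list}
There is an integer $T=O\big(\frac{bS}{B\log S}\big)$, depending only on $S$ and $\ell$, with the following property. For every starting node and all sets $Y_1,\dots,Y_K\subseteq[N]$ of size at most $b$, some node at distance $T$ admits each $Y_i$.
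\end{lemma}

The proof labels each node by a vector of maxima over the words that reach it. This labeling, and the use of a potential on the grid of labels, are inspired by Wang's lower bound for approximate counting~\cite{W}.

\begin{proof}
Order each $Y_i$. For a reachable node $\tau$, put $u_i(\tau)=\infty$ if $\tau$ admits $Y_i$. Otherwise let $u_i(\tau)$ be the largest $a$ such that $\tau$ admits the set of the first $a$ elements of $Y_i$. For $x\in\mathbb Z_{\ge0}^K$, define the \emph{deficit} of $\tau$ and the potential of $x$ by
\[
\operatorname{def}(\tau,x)=\sum_{i=1}^K(x_i-u_i(\tau))^+,\qquad
f(x)=\min_\tau\big\{Bj(\tau)+\operatorname{def}(\tau,x)\big\}.
\]
The function $f$ is nonnegative and nondecreasing, and $f(0)=0$. The word $Y_1\cdots Y_K$ shows that $f\le BK$. Hence every minimizer has distance at most $K$. There are at most $(K+1)2^S\le2^{2S}$ such nodes.

Suppose $z\in\mathbb Z_{\ge0}^K$ and $\sum_iz_i\le B$. For each $i$ with $u_i(\tau)<\infty$, take the $z_i$ elements of $Y_i$ that follow the first $u_i(\tau)$, or all that remain if there are fewer. Together these elements form a letter. Reading it at $\tau$ leads to a node $\tau'$ with $u_i(\tau')\ge u_i(\tau)+z_i$ for every $i$, since we can append this letter to the word that witnesses $u_i(\tau)$. Consequently, for every $x$,
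\begin{equation}\label{eq:step}
\text{each node $\tau$ has a successor $\tau'$ with }\operatorname{def}(\tau',x)\le(\operatorname{def}(\tau,x)-B)^+.
\end{equation}

Given $x$, choose a minimizer $\tau$ of least deficit. By~\eqref{eq:step} its deficit is less than $B$, so fewer than $B$ indices satisfy $x_i>u_i(\tau)$. Let $\mathbf 1_i$ be the $i$th unit vector. Using the same $\tau$ for $x+\mathbf 1_i$ shows that $f(x+\mathbf 1_i)-f(x)$ is at most $1$, and is $0$ if $x_i<u_i(\tau)$. Therefore
\begin{equation}\label{eq:gradient}
\sum_{i=1}^K\big(f(x+\mathbf 1_i)-f(x)\big)\le\min\{K,\,B+G(x)\},\quad\text{where }
G(x)=\max_{\tau:\,j(\tau)\le K}\big|\{i:x_i=u_i(\tau)\}\big|.
\end{equation}

Let $X_\lambda$ have $K$ independent Poisson coordinates of mean $\lambda$. If $\lambda\ge\sqrt b$, a coordinate takes any given value with probability at most $\lambda^{-1/2}\le b^{-1/4}$. Put $d=\lceil20S/\log b\rceil$. A union bound over nodes and over sets of $d$ indices gives
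\[
\Pr[G(X_\lambda)\ge d]\le2^{2S}\,2^K\,b^{-d/4}\le2^{-S}.
\]
So $\E\,G(X_\lambda)\le d+K2^{-S}\le d+1$ for $\lambda\ge\sqrt b$. Since $f$ is bounded, we may differentiate the Poisson probabilities term by term. This gives the Poisson form of the Margulis--Russo formula:
\[
\frac{d}{d\lambda}\,\E f(X_\lambda)=\sum_{i=1}^K\E\big[f(X_\lambda+\mathbf 1_i)-f(X_\lambda)\big].
\]
Integrating~\eqref{eq:gradient} over $[0,\sqrt b]$ and over $[\sqrt b,2b]$, we obtain
\[
\E f(X_{2b})\le K\sqrt b+2b(B+d+1)=O(bS/\log S).
\]

By the Chernoff bound, all coordinates of $X_{2b}$ are at least $b$ with probability at least $1-K\ee^{-b/4}\ge1/2$. Hence $f(b,\dots,b)\le2\,\E f(X_{2b})$. Take a minimizer for $(b,\dots,b)$ with deficit less than $B$, and apply~\eqref{eq:step} once. The resulting node has deficit zero, so it admits every $Y_i$. Its distance is at most $1+O(bS/(B\log S))$, and the $1$ can be absorbed because $B\log S\le S$. Further letters bring it to distance exactly $T$.
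\end{proof}

The next step is the sampling argument behind the one-pass bounds of~\cite{RSV,ACS}.

\begin{lemma}\label{lem:sample}
For every starting node and every distribution $\mu$ on sets of size at most $b$, some node at distance $T$ admits a family of sets of $\mu$-measure at least $2/3$.
\end{lemma}

\begin{proof}
For a node $\tau$ at distance $T$, let $p_\tau$ be the measure of the family that it admits. Draw $Y_1,\dots,Y_K$ independently from $\mu$. By Lemma~\ref{lem:list}, some $\tau$ always admits all of them, so $1\le\sum_\tau p_\tau^K\le2^S\max_\tau p_\tau^K$. Thus $\max_\tau p_\tau\ge2^{-1/2}>2/3$.
\end{proof}

We pass from most sets to all letters by multiplicative weights~\cite{LW}. Put $D=3b\ell T$, and note that $D=O(S/\log S)$.

\begin{lemma}\label{lem:universal}
For every starting node, some node at distance $D$ admits every letter.
\end{lemma}

\begin{proof}
We build $3b\ell$ consecutive \emph{segments} of length $T$, each with a fixed first and last node. A segment admits $Y$ if some word between these two nodes covers $Y$. Give weight $1$ to each set of size at most $b$. The total weight is at most $(N+1)^b\le2^{b\ell}$.

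To build the next segment, apply Lemma~\ref{lem:sample} to the current node and the normalized weights. Then multiply by $4$ the weight of each set that this segment does not admit. The total weight at most doubles, so at the end it is at most $2^{4b\ell}$. Hence each set is multiplied at most $2b\ell$ times, and is admitted by at least $b\ell$ segments.

Any letter is a union of $b\ell$ sets of size at most $b$. Greedily assign these sets to distinct segments that admit them. In each assigned segment choose a word that covers its set, and in every other segment choose any word joining its two nodes. The concatenation covers the letter and ends at the last node of the last segment.
\end{proof}

\subsection{Eliminating the passes}

\begin{lemma}\label{lem:eliminate}
Let $r\ge2$ and $m\ge1$. If there is a correct $r$-pass program of length $mD$, then there is a correct $(r-1)$-pass program of length $m$.
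\end{lemma}

\begin{proof}
Let $\sigma_0$ be the initial node. Applying Lemma~\ref{lem:universal} $m$ times gives nodes $\sigma_1,\dots,\sigma_m$ of the first pass with the following property. For every $i\in[m]$ and every letter $A$, there is a word $g_i(A)$ of length $D$ that covers $A$ and leads from $\sigma_{i-1}$ to $\sigma_i$.

On input $A_1\cdots A_m$, the new program simulates the old one on $g_1(A_1)\cdots g_m(A_m)$. The first pass always ends at $\sigma_m$, so the simulation starts in that state and runs only passes $2,\dots,r$. In each of them, reading $g_i(A_i)$ is a single transition determined by $i$ and $A_i$, so no new states are needed. The output lies in no letter of the long word, and hence in no $A_i$.
\end{proof}

For the last pass we use the halving argument of~\cite{RSV}; see also~\cite{ACS,S}.

\begin{lemma}\label{lem:last}
There is no correct one-pass program of length $\ell\lceil S/B\rceil$.
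\end{lemma}

\begin{proof}
Any $S$ items are covered by a word of $\lceil S/B\rceil$ letters. Let $R\subseteq[N]$ be nonempty, and repeat the proof of Lemma~\ref{lem:sample} with $S$ uniform samples from $R$. It shows that, from any starting node, some node at distance $\lceil S/B\rceil$ admits $\{x\}$ for at least half of the items $x\in R$.

Apply this $\ell$ times in succession, with $R$ the set of items not yet admitted. (If $R$ becomes empty, continue arbitrarily.) Since $N<2^\ell$, we reach a final node such that every item occurs in some input leading to it. The output at this node is therefore wrong on some input.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mif}]
Let $m=D^{r-1}\ell\lceil S/B\rceil$, and suppose that $M\ge Bm$. Write each letter as a list of exactly $B$ items, padding with the item $1$, and begin the stream with $M-Bm$ copies of $1$. This turns the algorithm into a correct $r$-pass program of length $m$. After $r-1$ applications of Lemma~\ref{lem:eliminate}, we contradict Lemma~\ref{lem:last}. Hence
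\begin{equation}\label{eq:capacity}
M<Bm\le2\ell SD^{r-1}.
\end{equation}
As $D=O(S/\log S)$, this gives $S=\Omega\big((M/\ell)^{1/r}(\log S)^{1-1/r}\big)$. Since $2\ell\le S$ and $D\le S$, it also gives $M\le S^{r+1}$, so $\log S\ge(\log M)/(2r)$. Finally, $S=O(s+\ell^2)$.
\end{proof}

\begin{remark}
For $N\le\poly(M)$, the inequality $M\le S^{r+1}$ shows that polylogarithmic space requires $\Omega(\log M/\log\log M)$ passes. This answers Tarui's question for $N=2M$.
\end{remark}

\subsubsection*{Proof of Theorem~\ref{thm:lower}:}

Let $U$ be the family of $2n$-subsets of $[4n]$, so that $q<|U|<16^n$. Put each $n$-subset of $[4n]$ into one of $q$ classes, independently and uniformly. The probability that some $x\in U$ contains no member of some class is at most $q\,16^n\exp(-\binom{2n}{n}/q)<1$. So we may fix the classes, and choose for every $x\in U$ and $i\in[q]$ a hyperedge $e_i(x)\subseteq x$ of class $i$.

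Given a stream $x_1,x_2,\dots$ of at most $q$ items of $U$, run the coloring algorithm on $e_1(x_1),e_2(x_2),\dots$. These hyperedges are distinct. They form a two-colorable hypergraph, because a random balanced coloring of $[4n]$ leaves at most $2q/q_0(4n)<1$ of them monochromatic in expectation. The coloring that is returned makes some $x\in U$ monochromatic. Output the first such $x$. It differs from every $x_i$, since $x_i$ contains the bichromatic hyperedge $e_i(x_i)$.

This solves $\MIF(|U|,q)$ with the same number of passes and states. Theorem~\ref{thm:mif}, with $\ell\le4n$, completes the proof. \qed

\section{Streaming algorithms for hypergraph two-coloring}\label{sec:upper}

Both algorithms fix a list of candidates such that each hyperedge affects few of them. They shorten the list during the first $r-1$ passes by the standard counting method (see~\cite{T}).

\begin{lemma}\label{lem:narrow}
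Suppose that each stream element adds nonnegative integer loads to indices in $[N]$, and that the total load is at most $M\ge2$. Let $N$, $g$ and $P$ be powers of two with $P\le\min\{N,g^{r-1}\}$. With $r-1$ passes and $O(g\log M+\log N)$ bits, apart from the space for computing the loads, one can find an interval of $N/P$ indices whose total load is at most $M/P$.
\end{lemma}

\begin{proof}
In each pass, split the current interval into $g$ equal parts, count the load of each, and keep the lightest. Use fewer parts when that suffices to reach length $N/P$.
\end{proof}

\subsection{Finding a missing item}

Like Stoeckl's algorithm~\cite{S}, our last pass works in phases, and each phase narrows a region of unseen items. The difference is that we carry many subregions from one phase to the next, and prune them so that their description stays short.

\begin{lemma}\label{lem:tree}
Let $h\ge2$ be a power of two and let $k\ge1$. Then $\MIF(h4^k,hk)$ can be solved deterministically in one pass with $O(h+k)$ bits.
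\end{lemma}

\begin{proof}
Identify the items with the leaves of a complete binary tree of depth $d=\log h+2k$. We maintain $h$ \emph{active} nodes of equal depth, such that no item seen so far lies below any of them. Initially these are the nodes of depth $\log h$. The \emph{span} of a set of nodes is the union of their paths to the root.

Each of the $k$ phases goes as follows. Keep either the leftmost or the rightmost $h/2$ active nodes, whichever set has the smaller span. Read the next $h$ items, or as many as remain, and mark each of the $2h$ grandchildren of the kept nodes that has one of these items below it. Make $h$ unmarked grandchildren the new active nodes. After $k$ phases the active nodes are missing items.

The spans of the two halves share at most $d+1$ nodes, since every shared node is an ancestor of the rightmost node of the left half. So if the span of the active nodes has size $t$ before a phase, it has size at most $(t+d+1)/2+3h$ afterwards. Initially $t<2h$, and hence always $t\le6h+d+1$. We store the span in preorder, with two bits per node to indicate which children are present. The span, the marks and the scratch space for traversing it take $O(h+d)=O(h+k)$ bits.
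\end{proof}

\begin{proposition}\label{prop:mifupper}
Let $M\ge2$, $k\ge1$ and $N\ge2M4^k$. Then $\MIF(N,M)$ can be solved deterministically in $r$ passes with $O(\Sigma+k+\log M)$ bits, where $\Sigma=(M/k)^{1/r}(\log M)^{1-1/r}$.
\end{proposition}

\begin{proof}
Let $h$, $g$ and $P$ be the least powers of two such that
\[
h\ge\max\{2,\Sigma\},\qquad g\ge\max\{2,\Sigma/\log M\},\qquad P\ge\max\{1,M/(hk)\}.
\]
Since $M/(k\Sigma)=(\Sigma/\log M)^{r-1}$, we have $P\le g^{r-1}$. Since $\Sigma\le M$, we have $Ph\le2M$. We may therefore ignore all items outside $[Ph4^k]$. Lemma~\ref{lem:narrow} finds an interval of $h4^k$ items that occur at most $hk$ times in total. Apply Lemma~\ref{lem:tree} to this interval in the last pass.
\end{proof}

\begin{remark}
For $r=1$ and $N\ge8M$, the best choice of $k$ gives $O(\sqrt M+M/\log(N/M))$ bits, which matches the lower bound of~\cite{S}.
\end{remark}

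\subsection{An algorithm using balanced colorings}

The advantage of balanced colorings on small vertex sets was also used in~\cite[Theorem~2.3]{RSV}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Set $k=\lfloor\eps n/8\rfloor$, $L=\lceil(4/\eps)\log(\ee v/n)\rceil$, $M=qL$ and $N=2M4^k$. Since $q_0(v)\le3^n$ for $v\ge4n$, we have $N\le2L3^n\le2^v$.

Take $N$ uniform $v$-bit strings that are $L$-wise independent. Reduce each modulo $\binom v{v/2}$, and regard the result as the index of a balanced coloring. Call these colorings $\chi_1,\dots,\chi_N$. The reduction at most doubles the probability of any coloring, relative to the uniform distribution. So a given $n$-set is monochromatic under $\chi_i$ with probability at most $4/q_0(v)$. The probability that some $n$-set is monochromatic under $L$ of the colorings is at most
\[
\binom vn\binom NL\Big(\frac4{q_0(v)}\Big)^L
\le\Big(\frac{\ee v}n\Big)^n\Big(\frac{8\ee\,q4^k}{q_0(v)}\Big)^L
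\le\Big(\frac{\ee v}n\Big)^n2^{-\eps nL/2}<1.
\]
Before reading the stream, find a family for which this does not happen. Exhaustive search over the descriptions takes $O(vL)$ space.

Replace each arriving hyperedge by the indices $i$ for which it is monochromatic under $\chi_i$. This gives a stream of at most $M$ items of $[N]$, and any missing item is the index of a valid coloring. Apply Proposition~\ref{prop:mifupper}. If $q\ge L$, then $\log M\le2\log q$, and $\Sigma$ is within the first term of the claimed bound. If $q<L$, then $\Sigma\le L^2=O(vL)$. In both cases $k+\log M=O(v)$.
\end{proof}

\subsection{An algorithm for larger $|E|$}

When $q$ exceeds $2^n$, we use \emph{partial colorings} as candidates. A partial coloring $\rho$ makes each vertex red, blue or \emph{free}. A hyperedge is \emph{live} under $\rho$ if it does not contain both a red and a blue vertex. Set
\[
W=100\kappa,\qquad\gamma=\frac1{8W^2},\qquad\mu_0=\frac{\ln(4W)}\gamma=O(\kappa^2\log\kappa).
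\]
If $\mu_0>n$, then $q\le\kappa2^{\mu_0}$, and Theorem~\ref{thm:dense} follows by storing the whole input. Otherwise, choose a power of two $\delta\le1$ such that $\mu=\delta n$ lies in $[\mu_0,2\mu_0)$. Give a live hyperedge $e$ with $j$ free vertices the weight
\[
w(e,\rho)=2^{-j}\ee^{\gamma|j-\mu|},
\]
and give all other hyperedges weight $0$. The next lemma adapts the argument of Cherkashin and Kozik~\cite{CK} to these weights.

\begin{lemma}\label{lem:extend}
If $\sum_{e\in E}w(e,\rho)<W$, then $\rho$ extends to a valid coloring.
\end{lemma}

\begin{proof}
Give the free vertices independent uniform times in $[0,1]$, and process them in order of time. Color each one blue, unless this would complete a blue hyperedge, in which case color it red. Let $J=[\frac{1-\gamma}2,\frac{1+\gamma}2]$. There are two bad events.

The first is that, for some live $e$, the free vertices of $e$ all come before $J$ or all come after $J$. This includes the case where $e$ has none. If $e$ has $j$ free vertices, this has probability at most $2\cdot2^{-j}\ee^{-\gamma j}\le2w(e,\rho)\ee^{-\gamma\mu}$. The sum over $e$ is less than $2W\ee^{-\gamma\mu}\le1/2$.

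The second is that a vertex with time in $J$ is both the last free vertex of a live $e$ and the first free vertex of a live $e'$. This requires $e$ and $e'$ to share exactly one free vertex. If they have $j$ and $j'$ free vertices, the probability is
\[
\int_Jx^{j-1}(1-x)^{j'-1}\,dx\le4\gamma\,2^{-j-j'}\ee^{\gamma|j-j'|}\le4\gamma\,w(e,\rho)w(e',\rho).
\]
Here we wrote $x=(1+y)/2$ with $|y|\le\gamma$, and used $1\pm y\le\ee^{\pm y}$. The sum over ordered pairs is less than $4\gamma W^2=1/2$.

Fix times for which neither event occurs. Every live hyperedge has a free vertex, so the procedure leaves no hyperedge blue. Suppose $e'$ ends up red. Its first free vertex $u$ was colored red, so $u$ is the last free vertex of some live $e$. As the first event does not occur for $e$ or $e'$, the time of $u$ lies in $J$. But then the second event occurs, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
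Choose $\rho$ by making each vertex free with probability $\delta$, and otherwise giving it a uniform color, independently. Let $Z$ be binomial with parameters $n$ and $\delta$. We have $\E\,\ee^{\pm\gamma(Z-\mu)}\le\ee^{\gamma^2\mu}$ and $\gamma^2\mu<0.01$. So every $n$-set $e$ satisfies
\[
\E\,w(e,\rho)\le2^{1-n}\,\E\,\ee^{\gamma|Z-\mu|}\le5\cdot2^{-n},\qquad
\Pr[e\text{ is live}]\le2\Big(\frac{1+\delta}2\Big)^n\le2^{1-n}\ee^\mu.
\]
Put $A=\lceil80\kappa\ee^\mu\rceil$, and define the load $\psi(e,\rho)=\min\{A,\lceil Aw(e,\rho)/W\rceil\}$. Then
\[
q\,\E\,\psi(e,\rho)\le A/20+2\kappa\ee^\mu\le A/10.
\]
(There is room here to round each nonzero load below $A$ up by one more unit, so finite precision suffices.) Every live hyperedge has load at least $1$. If the total load on $\rho$ is less than $A$, then no load is truncated, and Lemma~\ref{lem:extend} applies.

Let $N$ be the least power of two with $N\ge10qv$, and put $m=N/(10q)\ge v$. Take $v$-wise independent copies $\rho_1,\dots,\rho_N$ of $\rho$. Each is a function of $v^2$ uniform bits, and we may assume $q\le2^v$, so the family has a description of $v^3$ bits. Fix $e$, and let $Z_i=\psi(e,\rho_i)/A\in[0,1]$, so that $\sum_i\E Z_i\le m$. For $j<v$, separating old indices from new ones gives
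\[
\E\Big[Z_{i_1}\cdots Z_{i_j}\sum_iZ_i\Big]\le(j+m)\,\E[Z_{i_1}\cdots Z_{i_j}].
\]
Hence $\E(\sum_iZ_i)^v\le(2m)^v$, and $\Pr[\sum_iZ_i\ge4m]\le2^{-v}$. There are fewer than $2^v$ choices of $e$. So some family satisfies $\sum_i\psi(e,\rho_i)\le4mA$ for every $e$, and we find one by exhaustive search in $\poly(v)$ space.

The total load of the stream on this family is at most $4mAq=0.4AN$. Let $g$ be the least power of two with $g\ge N^{1/r}$. Lemma~\ref{lem:narrow} finds an interval of at most $g$ indices with average load at most $0.4A$. In the last pass, store every hyperedge that is live under some $\rho_i$ in this interval. There are at most $gA$ of them. Choose an $i$ in the interval with load less than $A$, and find a valid extension of $\rho_i$ by exhaustive search. The space used is $gA\cdot\poly(v)\le q^{1/r}2^{O(\kappa^2\log\kappa)}\poly(v)$.
\end{proof}

\section{A lower bound when $|E|$ is large}\label{sec:random}

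We now prove Theorem~\ref{thm:random}. By monotonicity, assume that $q=\lceil Can2^n\log n\rceil$, and put $h=\lfloor n^2/4\rfloor$. Suppose Alice holds the first part of the stream and Bob the rest. An $r$-pass algorithm with $s\ge n^2$ bits gives a protocol of at most $3rs$ bits whose transcript determines the coloring: Alice announces the length of her part, and the players then exchange memory states. We distinguish two cases.

\subsection{When some small hypergraph is not two-colorable}

Suppose some $n$-uniform hypergraph on $[2h]$ with at most $q/2$ hyperedges is not two-colorable. Take a minimal one and delete a hyperedge $e_0$. The remainder is two-colorable, and every valid coloring of it makes $e_0$ monochromatic, say red.

Add new vertices $z_1,\dots,z_n$. For each $z_i$, add a hyperedge consisting of $z_i$ and $n-1$ vertices of $e_0$; this forces $z_i$ to be blue. Next add new pairs $\{x_{i,0},x_{i,1}\}$ for $i\in[n-1]$. Extend each pair to one hyperedge by $n-2$ vertices of $e_0$, and to another by $n-2$ of the $z_j$. Now each pair has exactly one red vertex $x_{i,y_i}$. So a valid coloring determines a string $y\in\{0,1\}^{n-1}$, and every string arises in this way.

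Fix distinct $u,u'\in e_0$, and let Alice and Bob hold sets $X,Y\subseteq\{0,1\}^{n-1}$. Alice lists the hypergraph just built, and the hyperedge $\{u\}\cup\{x_{i,y_i}:i\in[n-1]\}$ for each $y\notin X$. Bob lists $\{u'\}\cup\{x_{i,y_i}:i\in[n-1]\}$ for each $y\notin Y$. There are at most $q/2+3n+2^n\le q$ hyperedges, on at most $n^2$ vertices. The strings determined by valid colorings are exactly those in $X\cap Y$.

By checking the string obtained from the algorithm, the players decide with error at most $1/4$ whether $X$ and $Y$ intersect. For subsets of an $m$-element set, this requires $\Omega(m)$ bits of randomized communication~\cite{KS,R}. Thus $rs=\Omega(2^n)$.

\subsection{When all small hypergraphs are two-colorable}

Now suppose that every $n$-uniform hypergraph on $[2h]$ with at most $q/2$ hyperedges is two-colorable. Give the players independent random hypergraphs $X$ and $Y$ on $[2h]$. Each contains every $n$-set independently with probability $\theta=q/(8\binom{2h}n)$. With probability $1-o(1)$ they are disjoint and $|X|+|Y|\le q/2$, so they form a legal input.

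Call an $h$-subset of $[2h]$ \emph{empty in $X$} if it contains no hyperedge of $X$. A valid coloring yields an $h$-set that is empty in both $X$ and $Y$. Put $c=2^a$, and suppose that $3rs\le c$. Fixing the coins gives a deterministic protocol of at most $c$ bits that outputs such a set with probability at least $2/3$. We show that this is impossible. The plan is to track the outputs that have become likely to suit one of the players, as in the arguments of Yamakawa and Zhandry~\cite{YZ} and of G\"o\"os, Gur, Jain and Li~\cite{GGJL}. Set
\[
k=\theta\binom hn,\qquad\alpha=8\ee^{-k/2},\qquad d=\Big\lceil\frac{h\ln(2c)}n\Big\rceil,\qquad\Lambda=c\,(h+1)^{2d}.
\]
Since $\binom hn/\binom{2h}n\ge2^{-n}(1-n/h)^n=\Omega(2^{-n})$, we have $k=\Omega(Can\log n)$. On the other hand, $\ln(c\Lambda)=O(an\log n)$. So for a large enough constant $C$,
\begin{equation}\label{eq:small}
\alpha^2+8c\alpha\Lambda<1/4.
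\end{equation}

\begin{claim}\label{cl:likely}
Let $\mathcal A$ be an event that depends only on $X$, with $\Pr[\mathcal A]\ge4^{-c}$. For an $h$-set $I$, let $p(I)=\Pr[I\text{ is empty in }X\mid\mathcal A]$, and let $\mathcal D=\{I:p(I)\ge\alpha\}$. Then $\sum_{I\in\mathcal D}p(I)\le8\Lambda$.
\end{claim}

\begin{proof}
Fix $h$-sets $I_1,\dots,I_j$ with $j<c$. All but at most $\Lambda$ of the $h$-sets $I$ satisfy $|I\setminus I_i|\ge d$ for every $i$. For such an $I$, each $I_i$ contains at most a fraction $(1-d/h)^n\le1/(2c)$ of the $n$-subsets of $I$. Thus at least half of these subsets lie in no $I_i$. Conditioned on $I_1,\dots,I_j$ being empty in $X$, the set $I$ is therefore empty in $X$ with probability at most $\ee^{-k/2}$.

Let $Z$ count the members of $\mathcal D$ that are empty in $X$. Expanding $Z^c$ one factor at a time gives $\E Z^c\le(\Lambda+|\mathcal D|\ee^{-k/2})^c$. By Jensen's inequality,
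\[
\sum_{I\in\mathcal D}p(I)=\E[Z\mid\mathcal A]\le\Big(\frac{\E Z^c}{\Pr[\mathcal A]}\Big)^{1/c}
\le4\Lambda+\frac{\alpha|\mathcal D|}2\le4\Lambda+\frac12\sum_{I\in\mathcal D}p(I).\qedhere
\]
\end{proof}

Conditioned on reaching a node $z$ of the protocol tree, $X$ and $Y$ remain independent. Let $p_z(I)$ and $p'_z(I)$ be the conditional probabilities that $I$ is empty in $X$ and in $Y$. At the root both are at most $\ee^{-k}<\alpha$. Say that $z$ \emph{exposes} $I$ if $z$ is the first node on its path from the root at which one of the two is at least $\alpha$. Call $z$ \emph{large} if it is reached with probability at least $4^{-c}$. Ancestors of large nodes are large.

The bit that leads to $z$ changes only the distribution of its sender's input. So for every $I$ exposed at $z$, the sender's probability is at least $\alpha$ and the other player's is less than $\alpha$. If $z$ is large, Claim~\ref{cl:likely} applied to the sender gives
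\begin{equation}\label{eq:exposed}
\sum_{I\text{ exposed at }z}p_z(I)\,p'_z(I)\le8\alpha\Lambda.
\end{equation}

A successful run is of one of three kinds.
\begin{enumerate}
\item[(a)] It ends at a leaf that is not large. This has probability at most $2^c4^{-c}\le1/4$.
\item[(b)] Its output is exposed at no node of its path. At such a leaf the conditional probability of success is less than $\alpha^2$.
\item[(c)] It visits a large node that exposes a set empty in both $X$ and $Y$. Summing~\eqref{eq:exposed} over the at most $c$ levels below the root bounds the probability of this by $8c\alpha\Lambda$.
\end{enumerate}
By~\eqref{eq:small}, the protocol succeeds with probability less than $1/2$, a contradiction. Hence $3rs>2^a$, which completes the proof of Theorem~\ref{thm:random}. \qed

\section{Conclusion}

For a fixed number of passes, Corollary~\ref{cor:main}(a) gives the deterministic space complexity on $4n$ vertices up to a constant factor. Three gaps remain.

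First, on $n^2$ vertices, Theorems~\ref{thm:lower} and~\ref{thm:sharp} differ by a factor $(\log n)^{1/r}$. It arises because one hyperedge can spoil $\Theta(\log n)$ colorings of our list. Second, when $r$ grows, the two theorems differ by a further factor of up to $r$. Our algorithm uses counters of about $\log q$ bits, while Lemma~\ref{lem:list} accounts for only about $\log s$ bits per counter.

Third, we do not know where the tradeoff $q^{1/r}$ ends on $n^2$ vertices. For $q=c\sqrt{n/\ln n}\,2^n$ and fixed $r$, Theorem~\ref{thm:dense} gives only $q^{1/r+O(c^2)}$. Theorem~\ref{thm:random} rules out the bound $q^{1/r}\poly(n)$ only for $q=\omega(n2^n\log^2n)$.

\end{document}
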